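\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
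\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Exc}{\operatorname{Exc}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Smooth minimal fourfolds without smooth flops]
{A short construction of smooth minimal fourfolds not connected by smooth flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fujino and Sato found two smooth projective minimal fourfolds of general
type and Picard number nine which are joined by elementary flops, but not
through smooth projective varieties. We give a short proof of their theorem
that needs no computer and works for every Picard number at least five.
Our fourfolds are complete intersections in toric bundles, and their flops
are read off from a lattice polytope cut into ten tetrahedra.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By a theorem of Kawamata, a chain of flops joins any two birational
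projective minimal models with $\Q$-factorial terminal singularities
\cite[Theorem~1]{Kaw08}. If both models are smooth, one would like the chain
to stay among smooth varieties. For threefolds this is automatic
\cite[Theorem~2.4]{Kol89}. Fujino and Sato recently showed that for
fourfolds it may be impossible \cite[Theorem~1.3]{FS26}. The purpose of this
paper is to give a simpler proof of their result.

All flops below are elementary in the sense of Definition~\ref{def:flop}.
We begin with a local toric statement.

\begin{theorem}\label{thm:toric}
There is an affine Gorenstein toric fourfold $U$ with projective crepant
toric resolutions $Z_T$ and $Z_V$ having the following properties.
\begin{enumerate}
\item Each resolution has exactly one exceptional prime divisor, and the
image of this divisor is a surface.
\item Over $U$, the two resolutions are joined by a chain of four toric
flops, and also by a chain of two.
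\item Every extremal ray of $\NE(Z_T/U)$ is small, and its flop is singular.
On the other hand, $Z_V$ has a toric flop over $U$ to a smooth variety.
\end{enumerate}
\end{theorem}

We then transplant these resolutions into projective varieties without
creating or losing any flop. This gives the main theorem, whose case
$\rho=9$ contains \cite[Theorem~1.3]{FS26}.

\begin{theorem}\label{thm:main}
For every integer $\rho\geq5$, one can find smooth complex projective
fourfolds $M_T$ and $M_V$ with the following properties.
\begin{enumerate}
\item Both have Picard number $\rho$, and their canonical divisors are nef,
big and semiample.
\item They are joined by a chain of four elementary projective flops, and
also by a chain of two.
\item Every elementary flop of $M_T$ is singular, and $M_T\not\simeq M_V$.
Hence no chain of elementary flops through smooth projective varieties leads
from $M_T$ to a variety isomorphic to $M_V$.
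\end{enumerate}
\end{theorem}

In \cite{FS26}, the fourfolds are double covers of two projective toric
varieties with twelve rays, whose properties are verified by computer. One
toric divisor lies over a point of the base and splits in the cover. The
proof computes the resulting Picard number by Hodge theory, compares global
flops with toric ones on analytic germs, and finally chooses the branch
divisor so as to control the automorphisms of the canonical model.

Two changes make these steps unnecessary. First, we do not compactify $Z_T$
and $Z_V$. We spread them over a projective fourfold and cut by four general
hypersurfaces, which miss the boundary for dimension reasons. Second, we use
a different $U$. By Theorem~\ref{thm:toric}~(i), no divisor splits, so a
Lefschetz theorem identifies the cone of all $K$-trivial curves on $M_T$
with $\NE(Z_T/U)$. By Theorem~\ref{thm:toric}~(iii), only one of the two
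endpoints has a smooth flop, so automorphisms play no role.

\subsection*{Historical background}
The flop attached to a relation $x_1+x_2+x_3=2y_1+y_2$ turns a smooth
fourfold into a singular one. This example is usually attributed to Matsuki
\cite{Mat95}; see also \cite{Mts97}. Connectivity by smooth toric flops was
proposed by Fujino in 2004 \cite{Fuj04} and disproved in \cite{FS26}.

The mechanism of our obstruction is due to Fujino and Sato. They take the
six-ray configuration of \cite[Example~25]{Fuj04} and attach a second one
that blocks its smooth flop. We use the same two pieces and change the
gluing (see Remark~\ref{rem:comparison}). Cutting a quotient by general
hypersurfaces in order to avoid a small bad locus is the classical idea of
Godeaux and Serre \cite{Ser58}.

\subsection*{Conventions}
The ground field is $\C$. Our references are \cite{KM98} for birational
geometry and \cite{CLS11} for toric varieties.

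\subsection*{Scope and verification}
No result of \cite{FS26} is used. We rely on standard toric Mori theory, a
standard criterion for triangulations, Bertini's theorems, and the Lefschetz
theorem for class groups. Each is stated where it is needed. All finite
checks are displayed and can be made by hand. We do not reprove the results
of \cite{FS26} on complete toric varieties, and we do not claim that five is
the least possible Picard number.

\subsection*{Organization}
Sections~\ref{sec:toric} and~\ref{sec:extremal} prove
Theorem~\ref{thm:toric}. Section~\ref{sec:ci} constructs the projective
fourfolds, and Section~\ref{sec:picard} describes their divisors and
$K$-trivial curves. Section~\ref{sec:obstruction} determines their flops and
proves Theorem~\ref{thm:main}.

\subsection*{AI disclosure}
This paper was written by Claude, an AI model made by Anthropic.

\section{The toric construction}\label{sec:toric}
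After recalling the toric description of flops, we define a polytope $Q$ and
five triangulations of it.

\subsection{Conventions}

\begin{definition}[Flops]\label{def:flop}
An \emph{elementary flop} is a diagram $X\xrightarrow{q}P\leftarrow X^+$ of
small projective birational morphisms of normal varieties such that $X$ and
$X^+$ are $\Q$-factorial, $\rho(X/P)=\rho(X^+/P)=1$, and $K_X$ is
numerically trivial over $P$. We also require a divisor $D$ on $X$ such that
$-D$ and the strict transform of $D$ on $X^+$ are both ample over $P$.
\end{definition}

In this situation $X^+=\Proj_P\bigoplus_{m\geq0}q_*\cO_X(mD)$, so $q$ and $D$
determine $X^+$. For a flop of a projective variety, we take $P$ and $X^+$
to be projective, as in \cite[Definition~2.1]{FS26} (see also
Remark~\ref{rem:nonprojective}).

Let $Q\subset\R^3$ be a three-dimensional lattice polytope. We identify
$v\in\Z^3$ with $(v,1)\in\Z^4$. Let $\sigma$ be the cone over $Q$, let $U$ be
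its affine toric variety, and let $o\in U$ be the torus fixed point. A
subdivision of $Q$ into lattice polytopes defines a proper birational toric
morphism $g\colon Z\to U$. All ray generators have last coordinate one, so
$K_U$ is Cartier and $K_Z=g^*K_U$. The fiber $g^{-1}(o)$ contains every fixed
point and every complete invariant curve of $Z$.

Suppose that the subdivision is a triangulation with vertices $v_i$. Then
$Z$ is $\Q$-factorial. The space $N_1(Z/U)$ is dual to $\Cl(Z)_\R$, and it is
the space of linear relations $\sum a_iv_i=0$ in $\R^4$. We write a relation
as an equation with its positive terms on the left. A \emph{wall} is a
triangle shared by two tetrahedra. Its relation is the one among their five
vertices in which the two vertices off the wall have positive coefficients.
We use two standard facts (see \cite{Rei83}, \cite{FS04} and
\cite[Chapters~6, 7 and~15]{CLS11}).

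\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The wall relations are, up to positive factors, the classes of the
complete invariant curves. They generate $\NE(Z/U)$. If some linear form is
positive on all of them, then $g$ is projective.
\item Let $g$ be projective, and let a wall relation $r$ span an extremal ray
of $\NE(Z/U)$. Let $J_+$ and $J_-$ be the sets of vertices on the left and
right of $r$, put $J=J_+\cup J_-$, and assume $|J_-|\geq2$. Then there is a
toric flop $Z\to Y\leftarrow Z^+$, with $Y$ and $Z^+$ projective over $U$,
whose two morphisms contract exactly the curves in $\R_{\geq0}r$ and
$\R_{\geq0}(-r)$. It replaces the tetrahedra of the form
$(J\setminus\{v\})\cup F$ with $v\in J_+$ and $F\cap J=\varnothing$ by the
tetrahedra $(J\setminus\{v\})\cup F$ with $v\in J_-$.
\end{enumerate}

\subsection{The polytope and its relations}
From now on, $Q$ is the convex hull of the points
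\[
\begin{array}{llll}
v_1=(0,0,0),&v_2=(1,0,0),&v_3=(1,1,0),&v_4=(0,1,0),\\
v_5=(0,1,1),&v_6=(2,4,1),&v_7=(1,2,1),&v_8=(0,0,1)
\end{array}
\]
in coordinates $(x,y,z)$. Its bottom is a unit square and its top is the
triangle $v_5v_6v_8$. The point $v_7$ is the midpoint of the edge $v_6v_8$,
and the other seven points are vertices. We have the relations
\begin{equation}\label{eq:relations}
\begin{array}{ll}
r_1:\ v_3+v_4+v_7=2v_1+v_6,\quad& r_2:\ v_1+v_5+v_6=2v_7+v_4,\\
r_3:\ v_1+v_2+v_6=2v_3+v_7,& r_4:\ v_1+v_7+v_8=2v_5+v_2,\\
r_5:\ v_1+v_2+v_7=2v_3+v_8,& r_6:\ v_4+v_8=v_1+v_5.
\end{array}
\end{equation}
The first four form a basis of all relations, since $v_3,v_5,v_2,v_8$ occur
for the first time in $r_1,r_2,r_3,r_4$, respectively. The other two satisfy
\begin{equation}\label{eq:identities}
r_4+r_5=-2(r_1+r_2),\qquad r_3=r_2+r_5+r_6.
\end{equation}
We will also meet the combinations
\begin{equation}\label{eq:sums}
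\begin{array}{rl}
r_1+r_2:&v_3+v_5=v_1+v_7,\\
r_2+r_6=r_3-r_5:&v_6+v_8=2v_7,\\
2r_1+r_2+r_3:&v_2+v_4+v_5=2v_1+v_7,\\
2r_1+2r_3-r_5:&v_2+2v_4+v_8=3v_1+v_7.
\end{array}
\end{equation}

\subsection{The five triangulations}
We name a simplex by the indices of its vertices. Each of the sets
$T,S,S',V',V$ consists of the five tetrahedra
\[
1346,\quad1367,\quad1467,\quad2367,\quad4567
\]
together with the following ones:
\[
\begin{array}{rl}
T:&1237,\ 1257,\ 1258,\ 2578,\ 1457;\\
S:&1237,\ 1278,\ 1578,\ 1457;\\
S':&1237,\ 1278,\ 1478,\ 4578;\\
V':&1238,\ 1378,\ 2378,\ 1478,\ 4578;\\
V:&1238,\ 1378,\ 2378,\ 1578,\ 1457.
\end{array}
\]
For $T$, $S'$ and $V$, Table~\ref{tab:walls} lists all triangles that occur
in two tetrahedra. Their relations are read off from
\eqref{eq:relations}--\eqref{eq:sums}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|ll|ll|ll|}\hline
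\multicolumn{2}{|c|}{$T$}&\multicolumn{2}{c|}{$S'$}&\multicolumn{2}{c|}{$V$}\\\hline
136, 146, 167&$r_1$&136, 146, 167&$r_1$&136, 146, 167&$r_1$\\
147, 457, 467&$r_2$&137, 237, 367&$r_3$&147, 457, 467&$r_2$\\
137, 237, 367&$r_3$&127&$-r_5$&138, 238, 378&$r_5$\\
125, 257, 258&$r_4$&478&$-r_6$&157&$r_6$\\\hline
127&$r_1+r_2$&147, 457&$r_3-r_5$&178&$r_1+r_2$\\
157&$2r_1+r_2+r_3$&467&$r_3-r_5-r_6$&137, 237&$r_2+r_6$\\
&&178&$2r_1+2r_3-r_5$&367&$r_2+r_5+r_6$\\\hline
\end{tabular}
\medskip
\caption{The walls and their relations.}\label{tab:walls}
\end{table}

\begin{proposition}\label{prop:triangulations}
The sets $T,S,S',V',V$ are triangulations of $Q$. The tetrahedron $1278$ has
multiplicity two, and all the others have multiplicity one.
\end{proposition}
\begin{proof}
All vertices lie in the planes $z=0$ and $z=1$. Hence the multiplicity of a
tetrahedron is the absolute value of the determinant of two of its
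horizontal edge vectors. Up to sign, these vectors are $(1,0)$ for the edges
$12,34$, $(0,1)$ for $14,23,58$, $(1,1)$ for $13,57$, and $(1,2)$ for
$67,78$. Each listed tetrahedron involves two different vectors among these
four. Their determinant is $\pm1$ except for the pair $(1,0),(1,2)$, which
occurs only in $1278$.

A set of tetrahedra in $Q$ is a triangulation if each of their triangles not
contained in $\partial Q$ is a face of exactly two of them, lying on
opposite sides, and some general point of $Q$ is covered exactly once
\cite[Section~4.5]{DRS10}. In $T$, the fourteen triangles of
Table~\ref{tab:walls} occur twice. In each case the two remaining vertices
have positive coefficients in the relation, so they lie on opposite sides.
The other twelve triangles lie in $\partial Q$, because each gives equality
in an inequality valid on $Q$:
\[
\begin{array}{rlrl}
123,\ 134:&z\geq0,\qquad&236:&x-z\leq1,\\
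567,\ 578:&z\leq1,&346:&y-3z\leq1,\\
145,\ 158:&x\geq0,&456:&2y-3x\leq2,\\
128:&y\geq0,&267,\ 278:&2x-y+2z\leq2.
\end{array}
\]
A point just above the center of the triangle $123$ lies only in $1237$.
Thus $T$ is a triangulation.

Each step in the list $T,S,S',V',V$ exchanges the two triangulations of a
set of five points. These sets are the bipyramids $12578$ and $12378$, with
relations $r_4$ and $r_5$, and the pyramid $14578$, with relation $r_6$. The
exchange does not alter the boundary of a bipyramid. On the boundary of the
pyramid it alters only the base $1458$, which lies in $\partial Q$. So all
five sets are triangulations.
\end{proof}

We write $Z_\lambda$ for the toric variety of the triangulation $\lambda$.
Then $Z_T,Z_{V'},Z_V$ are smooth, while $Z_S,Z_{S'}$ are singular.

\section{Extremal relations and the local obstruction}\label{sec:extremal}

\begin{proposition}\label{prop:mori}
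The varieties $Z_T,Z_{S'},Z_V$ are projective over $U$. Their relative Mori
cones are the simplicial cones
\[
\langle r_1,r_2,r_3,r_4\rangle,\qquad
\langle r_1,r_3,-r_5,-r_6\rangle,\qquad
\langle r_1,r_2,r_5,r_6\rangle,
\]
respectively.
\end{proposition}
\begin{proof}
Each quadruple is a basis by \eqref{eq:identities}. It forms the upper part
of a column of Table~\ref{tab:walls}, and the lower part consists of
nonnegative combinations of it. Now apply (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The only point $v_i$ that is not a vertex of $Q$ is $v_7$, and it lies in
the interior of an edge. This gives (i).

Apply (T2) to the extremal relations $r_4$ on $Z_T$, $-r_6$ and $-r_5$ on
$Z_{S'}$, and $r_6$ and $r_5$ on $Z_V$. The flopped triangulations are $S$,
then $S$ and $V'$, and then $V'$ and $S$. We obtain the chains
\begin{equation}\label{eq:chains}
Z_T\dashrightarrow Z_S\dashrightarrow Z_{S'}\dashrightarrow
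Z_{V'}\dashrightarrow Z_V,
\qquad
Z_T\dashrightarrow Z_S\dashrightarrow Z_V.
\end{equation}
This proves (ii) and shows that $Z_V$ has a flop to the smooth variety
$Z_{V'}$.

Each of the four extremal relations of $Z_T$ has the form
$x_1+x_2+x_3=2y_1+y_2$, where $x_1,x_2,y_1,y_2$ span a tetrahedron of $T$
and hence form a basis of $\Z^4$. By (T2), the ray is small and its flop
contains the cone $\langle x_1,x_2,x_3,y_2\rangle$, which has multiplicity
two. This proves (iii).
\end{proof}

\begin{remark}\label{rem:comparison}
In the notation of \cite[Section~2]{FS26}, our $(v_1,\ldots,v_8)$ is lattice
equivalent to $(u_4,u_8+w,u_6,u_1,u_3,u_2,u_5,u_7+w)$, where $w=u_6-u_5$.
Thus the cone $\tau_5$ of that paper is sheared along its common facet with
$\tau_1$, and $r_1,r_2,r_4,r_5$ are its relations
$\alpha_2,\alpha_4,\beta_3,\gamma_3$. After the shear, the point $u_5$ lies
on an edge of the convex hull rather than in its interior, and the smooth
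flop $r_6$ appears.
\end{remark}

\section{Complete intersections and minimal models}\label{sec:ci}
By a \emph{model} we mean a toric variety $Z$, projective over $U$, defined
by a subdivision of $Q$ whose vertices are exactly $v_1,\ldots,v_8$. There
are finitely many models. If $Z$ is a model, so are the varieties $Y$ and
$Z^+$ in (T2). Let $D_i\subset Z$ be the divisor of $v_i$. As above, $D_7$ is
the only exceptional prime divisor of $g\colon Z\to U$, and $g(D_7)$ is a
surface. In this section we attach a projective fourfold $M_Z$ to every
model $Z$.

\subsection{The toric bundles}
Fix $\rho\geq5$. Let $B$ be a smooth projective toric fourfold of Picard
number $\rho-4$, for example $\mathbb P^4$ blown up successively at $\rho-5$
fixed points. Choose an ample line bundle $L$ on $B$, put
$\widehat B=\Spec\bigoplus_{k\geq0}H^0(B,L^k)$, and let $\widehat B^\circ$ be
the complement of the vertex. Then $\widehat B^\circ\to B$ is a Zariski
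locally trivial principal $\C^*$-bundle.

Choose a lattice point in the interior of $\sigma$. It defines an action of
$\C^*$ on $U$ and on every model, and it grades $\cO(U)$ positively. Using
the diagonal actions, we set
\[
\bU=\Proj\cO(U\times\widehat B),\qquad
\cU=(U\times\widehat B^\circ)/\C^*,\qquad
\cZ=(Z\times\widehat B^\circ)/\C^*.
\]
These are normal toric varieties of dimension eight. The variety $\bU$ is
projective and contains $\cU$ as an open subset. The complement
$\bU\setminus\cU=\Proj\cO(U)$ has dimension \emph{three}. The point $o$
gives a closed subvariety $B_0\simeq B$ of $\bU$, contained in $\cU$, of
dimension \emph{four}.

The varieties $\cU$ and $\cZ$ are locally trivial bundles over $B$ with
fibers $U$ and $Z$, and each $D_i$ extends to an invariant prime divisor
$\cD_i$ on $\cZ$. Locally over $B$, the natural morphism
$\varphi\colon\cZ\to\cU$ is $g\times\mathrm{id}$. Hence $\varphi$ is
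projective and birational, $K_{\cU}$ is Cartier, and
$K_{\cZ}=\varphi^*K_{\cU}$.

\subsection{The fourfolds}
Let $H$ be a very ample divisor on $\bU$. After replacing $H$ by a multiple,
we may assume that $K_{\cU}+4H|_{\cU}$ is ample on the quasi-projective
variety $\cU$. Let $W\subset\bU$ be the intersection of four general members
of $|H|$, chosen one after another. By the two dimension counts above,
\[
W\subset\cU\qquad\text{and}\qquad W\cap B_0\neq\varnothing.
\]
For every model $Z$, we put
\[
M_Z=\varphi^{-1}(W)\subset\cZ,\qquad f=\varphi|_{M_Z}\colon M_Z\to W.
\]
The fiber of $f$ over a point of $W\cap B_0$ is a full copy of $g^{-1}(o)$.

We use Bertini's theorems in the following form (see
\cite[Th\'eor\`eme~6.3]{Jou83} and \cite[Section~3.4]{FOV99}). Let
$X\to\bU$ be a morphism from a variety. The inverse image of a general
member of $|H|$ is a reduced Cartier divisor, possibly empty. It is normal
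if $X$ is normal, smooth if $X$ is smooth, and irreducible if the image of
$X$ has dimension at least two. We apply this four times to each of the
finitely many orbit closures in $\bU$ and in the varieties $\cZ$. In
particular, $W$ and $M_Z$ meet all invariant subvarieties properly.

\begin{lemma}\label{lem:minimal}
For every model $Z$, the variety $M_Z$ is a normal projective fourfold, $f$
is birational, and $K_{M_Z}=f^*K_W$ with $K_W$ ample. Moreover, $M_Z$ is
smooth if and only if $Z$ is smooth.
\end{lemma}
\begin{proof}
By Bertini, $W$ and $M_Z$ are normal irreducible fourfolds and $f$ is
birational. Since $W$ and $f$ are projective, so is $M_Z$. Adjunction gives
$K_W=(K_{\cU}+4H)|_W$ and $K_{M_Z}=f^*K_W$.

If $Z$ is smooth, so are $\cZ$ and $M_Z$. If $Z$ is singular, it is singular
at a fixed point, which lies in $g^{-1}(o)$. Then $M_Z$ passes through a
singular point of $\cZ$. The tangent space of $\cZ$ at this point has
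dimension at least nine, and $M_Z$ is cut out by four equations. Hence $M_Z$
is singular there.
\end{proof}

\section{The Picard number and the \texorpdfstring{$K$}{K}-trivial curves}
\label{sec:picard}
Let $X$ be a normal projective variety of dimension at least four, and let
$X'$ be a general member of an ample base point free linear system on $X$.
The Lefschetz theorem of Ravindra and Srinivas \cite[Theorem~1]{RS06} says
that the restriction $\Cl(X)\to\Cl(X')$ is an isomorphism. Applying it four
times, we obtain
\begin{equation}\label{eq:lefschetz}
\Cl(\cU)=\Cl(\bU)\xrightarrow{\ \sim\ }\Cl(W).
\end{equation}

\begin{proposition}\label{prop:picard}
Let $Z$ be a $\Q$-factorial model. The restriction $\Cl(\cZ)\to\Cl(M_Z)$ is
an isomorphism. The variety $M_Z$ is $\Q$-factorial, and
$N^1(M_Z)=\Cl(\cZ)_\R$ has dimension $\rho$.
\end{proposition}
\begin{proof}
Since $\varphi(\cD_7)$ has dimension six, Bertini shows that
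$E=\cD_7\cap M_Z$ is a prime divisor and that $f(E)$ is a surface. The rest
of $\Exc(\varphi)$ meets $M_Z$ in codimension at least two. Hence $E$ is the
only exceptional prime divisor of $f$, and restriction gives a commutative
diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r]&\Z\cD_7\arrow[r]\arrow[d,"\wr"]&\Cl(\cZ)\arrow[r]\arrow[d]&
\Cl(\cU)\arrow[r]\arrow[d,"\wr"]&0\\
0\arrow[r]&\Z E\arrow[r]&\Cl(M_Z)\arrow[r]&\Cl(W)\arrow[r]&0.
\end{tikzcd}
\]
Exactness on the left holds because no positive multiple of $E$ is principal
on the projective variety $M_Z$. By \eqref{eq:lefschetz}, the middle arrow
is an isomorphism. As $\cZ$ is $\Q$-factorial, so is $M_Z$.

The invariant prime divisors of the toric eightfold $\cZ$ are the eight
$\cD_i$ and the pullbacks of the $\rho$ invariant prime divisors of $B$.
Thus $\Cl(\cZ)$ is finitely generated of rank $(8+\rho)-8=\rho$. It follows
that $\Pic^0(M_Z)=0$, so every numerically trivial class is torsion. Hence
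$N^1(M_Z)=\Cl(M_Z)_\R$.
\end{proof}

Restriction to a fiber of $\cZ\to B$ now gives a surjection
\[
N^1(M_Z)=\Cl(\cZ)_\R\longrightarrow\Cl(Z)_\R.
\]
It sends $\cD_i$ to $D_i$ and kills pullbacks from $B$. Therefore it is
independent of the fiber and commutes with taking strict transforms between
models. By duality, we regard $N_1(Z/U)$ as a subspace of $N_1(M_Z)$.

\begin{lemma}\label{lem:curves}
For a $\Q$-factorial model $Z$, the classes of the curves $C\subset M_Z$ with
$K_{M_Z}\cdot C=0$ generate the cone $\NE(Z/U)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:minimal}, these are exactly the curves contracted by $f$.
Each of them is a complete curve in a fiber $Z$ of $\cZ\to B$, so its class
lies in $\NE(Z/U)$. Conversely, some fiber of $f$ is a copy of $g^{-1}(o)$,
whose invariant curves generate $\NE(Z/U)$ by (T1).
\end{proof}

\section{Excluding smooth factorizations}\label{sec:obstruction}
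We can now compare the flops of $M_Z$ with those of $Z$.

\begin{proposition}\label{prop:flops}
Let $Z$ be a $\Q$-factorial model.
\begin{enumerate}
\item For every elementary flop $M_Z\xrightarrow{q}P\leftarrow M^+$, the
curves contracted by $q$ span an extremal ray of $\NE(Z/U)$.
\item Let $Z\to Y\leftarrow Z^+$ be the toric flop of a small extremal ray
$R$ of $\NE(Z/U)$. Then $M_Z\to M_Y\leftarrow M_{Z^+}$ is an elementary flop.
It is the only elementary flop of $M_Z$ with ray $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $A$ be ample on $P$. The curves contracted by $q$ are those on which
the nef divisor $q^*A$ vanishes. They are $K$-trivial and span a ray. By
Lemma~\ref{lem:curves}, this ray is the face of $\NE(Z/U)$ cut out by $q^*A$.

(ii) The three varieties are normal and projective by
Lemma~\ref{lem:minimal}, and $M_Z$, $M_{Z^+}$ are $\Q$-factorial by
Proposition~\ref{prop:picard}. The two morphisms are birational and small,
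because $M_Z$ and $M_{Z^+}$ meet the toric exceptional loci properly. Every
curve on $M_Z$ with class in $R$ is $K$-trivial, so it lies in a fiber over
$B$. It follows that $M_Z\to M_Y$ contracts exactly the curves with class in
$R$. Likewise, $M_{Z^+}\to M_Y$ contracts exactly those with class in $-R$.
Thus both relative Picard numbers are one. If $D$ is \emph{any} divisor on
$M_Z$ that is negative on $R$, then $-D$ and the strict transform of $D$ are
both ample over $M_Y$. So the diagram is an elementary flop.

Let $M_Z\xrightarrow{q}P\leftarrow M^+$ be another elementary flop with ray
$R$. Then $q$ and $M_Z\to M_Y$ contract the same curves and have normal
targets, so $P\simeq M_Y$. Taking for $D$ the divisor that defines $M^+$, we
conclude that $M^+\simeq M_{Z^+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M_\lambda=M_{Z_\lambda}$. By Lemma~\ref{lem:minimal}, the fourfolds
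$M_T$, $M_V$ and $M_{V'}$ are smooth and projective, and their canonical
divisors are nef, big and semiample. Proposition~\ref{prop:picard} completes
(i). Proposition~\ref{prop:flops}~(ii), applied to the chains
\eqref{eq:chains}, gives (ii).

By Proposition~\ref{prop:flops} and Theorem~\ref{thm:toric}~(iii), every
elementary flop of $M_T$ leads to a variety $M_{Z^+}$ with $Z^+$ singular.
This variety is singular by Lemma~\ref{lem:minimal}. In contrast, $M_V$ has
an elementary flop to the smooth variety $M_{V'}$. Hence
$M_T\not\simeq M_V$. A chain of elementary flops from $M_T$ to a variety
isomorphic to $M_V$ must therefore have a first step, and that step produces
a singular variety. This proves (iii).
\end{proof}

\begin{remark}\label{rem:nonprojective}
Assertion (iii) does not depend on the convention that $P$ is projective.
Let $M_T\xrightarrow{q}P\leftarrow M^+$ be as in Definition~\ref{def:flop},
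with only $M^+$ assumed projective. Let $D$ be the strict transform on $M_T$
of a very ample divisor on $M^+$. Then $D$ is negative on the curves
contracted by $q$, and the base locus of $|D|$ lies in $\Exc(q)$. By
Lemma~\ref{lem:curves}, we have $D\cdot r_i<0$ for some $i\leq4$, so all
curves in the ray of $r_i$ lie in $\Exc(q)$. They sweep out finitely many
copies of $\mathbb P^2$, the exceptional locus of the toric contraction
$Z_T\to Y$ of $r_i$. Since $q$ is small, each of these planes is a component
of $\Exc(q)$. It therefore contains a contracted curve and is mapped to a
point. As $\rho(M_T/P)=1$, the morphisms $q$ and $M_T\to M_Y$ contract the
same curves. Hence $P\simeq M_Y$ is projective.
\end{remark}

\end{document}
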